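\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\begin{document}
\title{Exact sum rules for the QCD jet-medium interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gluon spectrum induced by a finite medium obeys a superconvergence
relation in the jet energy. We prove it for single emission, to all orders in
opacity, for any quark mass, momentum fraction and density profile. It implies
that the difference between the mean radiative energy losses of heavy and light
quarks integrates to exactly zero over $\ln E$. It also gives the loss at high
energy in closed form, including the constant under the logarithm. A second sum
rule shows that, after integration over energy, every such medium fills the
whole dead cone.
\end{abstract}

\keywords{Heavy quark energy loss, dead cone, rapidity plateau, sum rules}

\maketitle

Relativistic heavy ion collisions produce deconfined quark-gluon matter (QGM),
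and fast partons are among the few probes that cross it. Their energy loss
measures the properties of the QGM \cite{GW}. Its radiative part is described by
the BDMPS-Z formula \cite{BDMPS,Z}, which sums any number of scatterings.

How this loss depends on the quark mass is an old question. Dokshitzer and
Kharzeev argued that the dead cone reduces it \cite{DK}. Li \cite{Li}, prompted
by the similar suppression of heavy and light flavours at RHIC, treated the jet
as a projectile of energy $E$ and mass $M$ which deposits a rapidity plateau of
quanta (``pionization''). Taking the width of the plateau to be $A\ln(E/M)$, Li
estimated the mean loss, and its ratio for two kinds of jets, as
\begin{equation}
\Delta E\simeq C_0(E/M)^A,\qquad r_{12}\simeq (M_2/M_1)^A ,
\label{li}
\end{equation}
with $C_0$ and $A$ undetermined.

More is known from the BDMPS-Z formula itself. Armesto, Salgado and Wiedemann
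found that induced radiation fills the dead cone, in the single-scattering and
harmonic approximations \cite{ASW}. Aurenche and Zakharov showed, at first order
in opacity and numerically beyond it, that a heavy quark can radiate more than a
light one \cite{AZ}. Higher orders in opacity were seen numerically to cancel
largely in the mean loss \cite{GLV,Wicks}. Arnold, refining work of Zakharov
\cite{Z01}, showed at leading logarithm that soft and hard scatterings add up to
the first-order loss \cite{Arnold}. The spectrum can now be expanded around the
harmonic approximation \cite{IOE} or computed numerically to all orders
\cite{CHG,AAD,LMS,RC}, and CMS has recently studied the charm dead cone in heavy
ion collisions \cite{CMS}.

In this paper we prove exact identities behind these observations, and use them
to replace both estimates in Eq.~(\ref{li}) for perturbative radiation. The
method is that of superconvergence relations \cite{super}. Sum rules for
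bremsstrahlung are known in classical electrodynamics \cite{Bell}, but for a
different moment, in which the inverse formation time is integrated over. To our
knowledge, Eqs.~(\ref{main}), (\ref{loss}), (\ref{flavour}) and (\ref{cone})
below are new.

The physical picture is simple. A boost along the jet axis leaves each eikonal
collision unchanged and only slows the internal clock of the jet. The energy
therefore enters through the phases $\exp[-i(M^2-m^2)t/2E]$ alone, where $m$ is
the quark mass and $M$ the mass of a quark-gluon state. Since $M>m$, all phases
have the same sign. Hence {\it the spectrum is the real part of a function
analytic in the upper half of the $E$ plane}, and its integral over $E$ is fixed
by its behaviour at $E\to\infty$. There masses and multiple scatterings do not
matter. They can only move radiation from one jet energy to another.

To make this precise, let a quark be created at $t=0$ and emit a gluon of mass
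$m_g$ and energy fraction $x$. With ${\bf p}$ the relative transverse momentum,
define
\begin{align}
&\mu=x(1-x)E,\qquad \epsilon^2=x^2m^2+(1-x)m_g^2,\nonumber\\
&P=C_F\frac{1+(1-x)^2}{x},\qquad \eta^2=\frac{x^4m^2}{1+(1-x)^2},\\
&h=p^2+\epsilon^2,\quad \Gamma=({\bf p},\eta),\quad
\psi=\frac{\Gamma}{h},\quad \lambda=\frac{i}{2\mu}.\nonumber
\end{align}
Here $\psi$ is the light-cone wave function. The third component of the vertex
$\Gamma$ is the helicity-flip term, and $|\Gamma|^2\le h$.

The QGM occupies $0\le t\le L$. It is described by the rate
$W({\bf q},t)\,d^2q\ge0$ at which a gluon receives a kick ${\bf q}$, taken
isotropic and independent of energy. In a fixed unit of momentum, we assume only
\begin{equation}
B=\int_0^L\! b(t)\,dt<\infty,\quad b(t)=\int\! d^2q\,W\,(1+q^{3/2}).
\label{hyp}
\end{equation}
This allows any finite opacity, Coulomb tails and expansion. It covers the
Yukawa kernel \cite{GW} and the thermal kernel regulated by a magnetic mass. The
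collision operator is
\begin{equation}
V_tf({\bf p})=\sum_{j=1}^3c_j\!\int\! d^2q\,W\,
[f({\bf p})-f({\bf p}-y_j{\bf q})],
\end{equation}
with $(c_j,y_j)=(\frac12,1)$, $(\frac12,1-x)$, $(r-\frac12,x)$ and
$r=C_F/C_A$. Write $\langle f,g\rangle=\int d^2p\,f\cdot g/(2\pi)^2$. The
vacuum-subtracted BDMPS-Z spectrum, in the form of Refs.~\cite{Z01,AZ,CHG}, is
\begin{align}
&\frac{dI}{dx}=4\alpha_sP\,{\rm Re}\,F,\qquad
F=\int_0^L\!dt\,\langle V_t\psi,\phi_t\rangle,\label{spec}\\
&\partial_t\phi_t=-(\lambda h+V_t)\phi_t+\lambda\Gamma,\qquad \phi_0=0 .
\label{eom}
\end{align}
These two equations are our starting point. For soft gluons of short formation
time they contain the Gunion-Bertsch spectrum \cite{GB}, which is the rapidity
plateau of lowest-order QCD.

We compare Eq.~(\ref{spec}) with the known spectrum for massless partons at
first order in opacity \cite{GLV,Z01},
\begin{equation}
\frac{dI_*}{dx}=\frac{\alpha_sP}{\pi}\sum_jc_j\!\int_0^L\!\!dt\!\int\! d^2q\,W\,
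{\rm Cin}\Big(\frac{y_j^2q^2t}{2\mu}\Big),
\label{star}
\end{equation}
where ${\rm Cin}(v)=\int_0^v(1-\cos v')\,dv'/v'$. Our main result is that {\it
for every medium obeying Eq.~(\ref{hyp}), all $m,m_g\ge0$ and every $0<x<1$,}
\begin{equation}
\int_0^\infty dE\,\Big[\frac{dI}{dx}-\frac{dI_*}{dx}\Big]=0 ,
\label{main}
\end{equation}
{\it and the integral converges absolutely.}

Let $F_*$ be the part of $F$ linear in $W$, taken at $\epsilon=\eta=0$, and let
$R=F-F_*$. The proof consists in showing that, for ${\rm Re}\,\lambda\ge0$,
\begin{equation}
|R|\le C\,s(\lambda),\qquad s(\lambda)=\min(|\lambda|^{5/4},|\lambda|^{1/2}).
\label{bound}
\end{equation}
Throughout, $C$ denotes constants which may depend on the medium and the masses,
but not on $\lambda$ or on $x\in[0,1]$.

We begin with the propagator $U(t,t')$ of the homogeneous part of
Eq.~(\ref{eom}). In the norm $\|f\|=\sup|f({\bf p})|/(1+p)^{1/2}$ we have
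$\|V_t\|\le Cb(t)$, because $1+|{\bf p}-{\bf q}|\le(1+p)(1+q)$. Also
$|e^{-\lambda ht}|\le1$. So the Dyson series of $U$ in powers of $V$ converges
uniformly in $\lambda$ and $x$, and $\|U\|\le e^{CB}$. The same holds with the
weights $1$ and $(1+p)^{3/2}$. The solution of Eq.~(\ref{eom}) is
\begin{align}
\phi_t&=\phi^0_t-\int_0^t\!dt'\,U(t,t')V_{t'}\phi^0_{t'},\nonumber\\
\phi^0_t&=(1-e^{-zh})\psi,\qquad z=\lambda t .
\label{duh}
\end{align}

Since $W$ is even in ${\bf q}$, the operator $V_t$ involves only second
differences,
\begin{align}
V_t&=-\frac12\sum_jc_j\int d^2q\,W\,D_{y_j{\bf q}},\nonumber\\
D_{\bf q}f&=f({\bf p}+{\bf q})+f({\bf p}-{\bf q})-2f({\bf p}).
\end{align}
In particular $V_t\Gamma=0$. For $p>2q$, the bound $|\partial^2\psi|\le C/p^3$
gives $|D_{\bf q}\psi|\le Cq^2/p^3$. For $p<2q$ we use $|\psi|\le1/p$ in each of
the three terms. Together these give
$\int d^2p\,(1+p)^{1/2}|D_{\bf q}\psi|\le C(q+q^{3/2})$, and so
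\begin{equation}
|\langle V_t\psi,f\rangle|\le C\,b(t)\,\|f\| .
\label{pair}
\end{equation}
Thus $F$ is a locally uniformly convergent series of absolutely convergent
integrals. Like their integrands, $F$ and $F_*$ are analytic for
${\rm Re}\,\lambda>0$, continuous for ${\rm Re}\,\lambda\ge0$, and real for real
$\lambda$.

Next we bound the multiple scatterings. First,
\begin{equation}
|\phi^0_t|\le h^{-1/2}\min(2,|z|h)\le(2|z|)^{1/2}.
\label{sup}
\end{equation}
Second, write $\phi^0_t=\Gamma g(h)$ with $g=\int_0^ze^{-ah}da$. Then
$|g'|\le|z|^2/2$, and $hg''=-z^2e^{-zh}-2g'$ gives $|hg''|\le2|z|^2$. Along any
unit vector $n$,
\begin{equation}
\partial_n^2\phi^0_t=4p_ng'\partial_n\Gamma+(2g'+4p_n^2g'')\Gamma ,
\end{equation}
whose modulus is at most $11|z|^2|\Gamma|$. So $|D_{\bf q}\phi^0_t|$ is bounded
both by $C|\lambda|^{1/2}$ and by $C|\lambda|^2q^2(1+p)(1+q)$. It is therefore
also bounded by their geometric mean,
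\begin{equation}
|D_{\bf q}\phi^0_t|\le C|\lambda|^{5/4}\,q\,(1+q)^{1/2}(1+p)^{1/2}.
\end{equation}
Hence $\|V_t\phi^0_t\|\le Cb(t)s(\lambda)$, and Eq.~(\ref{duh}) gives
\begin{equation}
\|\phi_t-\phi^0_t\|\le C\,s(\lambda).
\label{multi}
\end{equation}
By Eq.~(\ref{pair}), all orders beyond the first together contribute at most
$Cs(\lambda)$ to $F$.

It remains to bound the mass dependence of the first order. For $|\lambda|\ge1$,
Eqs.~(\ref{pair}) and (\ref{sup}) suffice. For $|\lambda|\le1$, consider the
contribution of one kick,
$f=4\pi\langle\psi({\bf p})-\psi({\bf p}-{\bf q}),\phi^0_t\rangle$. Take $z>0$,
write $\psi=\Gamma\int_0^\infty e^{-ch}dc$, and do the Gaussian integral over
${\bf p}$. With $u=a+c$, $\kappa=ac/u$ and $\sigma=1-e^{-\kappa q^2}$,
\begin{equation}
f=\int_0^z\!\!da\!\int_0^\infty\!\!\!dc\,e^{-\epsilon^2u}
\Big[\frac{\sigma+\kappa q^2e^{-\kappa q^2}}{u^2}+\frac{\eta^2\sigma}{u}\Big].
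\end{equation}
Now $\kappa q^2e^{-\kappa q^2}=(a\partial_a+c\partial_c)\sigma$. Integration by
parts leaves a single boundary term, at $a=z$:
\begin{align}
f={}&z\int_0^\infty\!dc\,\frac{e^{-\epsilon^2u}\sigma}{u^2}\Big|_{a=z}\nonumber\\
&+\int_0^z\!da\int_0^\infty\!dc\,e^{-\epsilon^2u}\sigma
\Big[\frac1{u^2}+\frac{\epsilon^2+\eta^2}{u}\Big].
\label{schw}
\end{align}
This identity continues to ${\rm Re}\,z\ge0$, with $a$ on the segment from $0$
to $z$ and $c$ real. Indeed, there $|u|\ge\max(|a|,c)$ and $|\kappa|\le|a|$,
while $1/\kappa=1/a+1/c$ shows that ${\rm Re}\,\kappa\ge0$. Consequently
$|\sigma|\le2|a|^{3/4}q^{3/2}$. The masses enter only through the factors
$(e^{-\epsilon^2u}-1)/u^2$ and $(\epsilon^2+\eta^2)e^{-\epsilon^2u}/u$. For
$|a|\le L$ both are bounded by $C|u|^{-3/2}$, and
$\int_0^\infty|u|^{-3/2}dc\le3|a|^{-1/2}$. It follows that
\begin{equation}
|f-f_{\epsilon=\eta=0}|\le C\,q^{3/2}|z|^{5/4}.
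\end{equation}
Integration with $W$ completes the proof of Eq.~(\ref{bound}). At
$\epsilon=\eta=0$, the substitution $d\kappa=a^2dc/u^2$ reduces
Eq.~(\ref{schw}) to $\int_0^z\sigma\,d\kappa/\kappa$. Its real part at imaginary
$z$ is ${\rm Cin}(|z|q^2)$, which confirms Eq.~(\ref{star}).

Finally, ${\rm Re}\,\lambda>0$ is the half plane ${\rm Im}\,\mu>0$. By
Eq.~(\ref{bound}), $R$ is $O(|\mu|^{-5/4})$ at infinity and $O(|\mu|^{-1/2})$ at
the origin. Neither a large nor a small semicircle contributes, so Cauchy's
theorem gives $\int_{-\infty}^\infty R\,d\mu=0$. On the real axis
$R(-\mu)=R(\mu)^*$. Therefore
\begin{equation}
\int_0^\infty d\mu\,{\rm Re}\,R=0\qquad(0\le x\le1),
\label{core}
\end{equation}
which proves Eq.~(\ref{main}).

The proof used only $\epsilon^2\ge0$, $\eta\le C\epsilon$, bounded $c_j$ and
$0\le y_j\le1$. It therefore also covers $g\to gg$, and heavy pair production by
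a massless gluon, where $\epsilon=m$ and $\eta^2\le2m^2$.

We now take $m_g>0$ and, as in Ref.~\cite{Arnold}, define the mean loss as that
of the leading parton,
\begin{equation}
\Delta E=E\int_0^1dx\,\min(x,1-x)\,\frac{dI}{dx}.
\label{def}
\end{equation}
Three conclusions follow.

1) {\it The loss at high energy.} Let $\Delta E_*$ be Eq.~(\ref{def}) evaluated
with $dI_*/dx$. Then $\Delta E-\Delta E_*\to0$ as $E\to\infty$ in a fixed
medium. So masses and multiple scatterings leave even the constant term
unchanged, however opaque the QGM is.

To see this, put $\omega=xE$ for $x<\frac12$. This range contributes
$4\alpha_s\int_0^{E/2}d\omega\,xP\,{\rm Re}\,R$ to the difference, with
$\omega/2\le\mu\le\omega$. Equation (\ref{bound}) supplies an integrable
majorant independent of $E$. Each term of the Dyson series, and hence $R$, is
continuous in $(x,\mu)$. The limit is thus
$8\alpha_sC_F\int_0^\infty d\mu\,{\rm Re}\,R|_{x=0}$, which vanishes by
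Eq.~(\ref{core}). For $x>\frac12$ put $\omega=(1-x)E$. The same majorant
applies, and the weight $(1-x)P$ tends to zero at fixed $\omega$.

Suppose now that $W$ has a Coulomb tail,
$|\pi q^4W/\hat q_0(t)-1|\le C/(1+q^2)$. Define the screening scale $\Lambda(t)$
by
\begin{equation}
\int_{q<K}\!d^2q\,q^2W=\hat q_0\ln\frac{K^2}{\Lambda^2}+o(1),\quad K\to\infty .
\end{equation}
For the Yukawa kernel $\hat q_0/\pi(q^2+m_D^2)^2$ this gives $\Lambda^2=e\,m_D^2$.
Then, for any quark mass and to all orders in opacity,
\begin{align}
\Delta E&=\frac{\alpha_sC_F}{2}\int_0^L\!dt\,t\,\hat q_0(t)
\Big[\ln\frac{E}{t\Lambda^2(t)}+c_q\Big]+o(1),\nonumber\\
c_q&=\frac{25}{8}-\gamma_E-2\ln2+\frac r2\Big(\ln2+\frac18\Big).
\label{loss}
\end{align}
For three colours $c_q\simeq1.343$.

We only have to evaluate $\Delta E_*$. Let $G(\xi)=\int d^2q\,W\,{\rm Cin}(\xi q^2)$.
The Mellin transform
\begin{equation}
\int_0^\infty\!dv\,v^{\nu-2}\,{\rm Cin}(v)
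=\frac{\nu!\,\sin(\pi\nu/2)}{\nu(1-\nu)^2}
\end{equation}
equals $\frac\pi2[1+(2-\gamma_E)\nu+\dots]$ near $\nu=0$. Its value at $\nu=0$
gives $G/\xi\to\pi\hat q_0/2$ as $\xi\to0$. The tail condition also gives
$0\le G'\le C\hat q_0$. Split the $x$ integral at a small fixed $x_0$. Below
$x_0$ the soft limit is accurate up to $O(x_0)$, uniformly in $E$, by the bound
on $G'$. This region contributes $(2\alpha_sC_F/\pi)\int dt$ of
\begin{align}
&\int_0^{x_0E}\!\!d\omega\,G\Big(\frac{t}{2\omega}\Big)
=\frac t2\int_0^\infty\!\frac{dv}{v^2}\,{\rm Cin}(v)
\!\!\int\limits_{q^2<2x_0Ev/t}\!\!\!\!d^2q\,q^2W\nonumber\\
&\qquad=\frac{\pi t\hat q_0}{4}
\Big[\ln\frac{2x_0E}{t\Lambda^2}+2-\gamma_E\Big]+o(1).
\end{align}
Above $x_0$, dominated convergence and $\sum_jc_jy_j^2=1-x+rx^2$ give
$(\alpha_sC_F/4)\int dt\,t\hat q_0$ times
\begin{align}
&\int_{x_0}^1\!dx\,\min(x,1-x)\,\frac{P}{C_F}\,\frac{1-x+rx^2}{x(1-x)}\nonumber\\
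&\quad=2\ln\frac1{8x_0}+\frac94+r\Big(\ln2+\frac18\Big)+O(x_0).
\end{align}
Adding the two parts and letting $x_0\to0$ proves Eq.~(\ref{loss}).

The logarithm in Eq.~(\ref{loss}) is the known one \cite{GLV,Z01,Arnold}. What
is new is that the constant is determined to all orders. Compared with
Eq.~(\ref{li}), the power $E^A$ becomes a logarithm, its coefficient is fixed,
and $r_{12}\to1$.

2) {\it Heavy and light quarks.} For any two quark masses and any medium obeying
Eq.~(\ref{hyp}),
\begin{equation}
\int_0^\infty\frac{dE}{E}\,\big[\Delta E_{m_1}(E)-\Delta E_{m_2}(E)\big]=0 .
\label{flavour}
\end{equation}

Since $dI_*/dx$ is independent of the mass, this follows from Eq.~(\ref{main})
once the $x$ and $E$ integrals may be exchanged. We have
$\min(x,1-x)P/x(1-x)\le C/x$. So it is enough that
$J(x)=\int_0^\infty d\mu\,|F_{m_1}-F_{m_2}|$ satisfy $\int_0^1J\,dx/x<\infty$.
By Eq.~(\ref{bound}), $J$ is bounded. For $x\le\frac12$ we have
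$\epsilon^2\ge m_g^2/2$, so $\phi^0_t$ and $\phi_t$ are bounded uniformly in
$\lambda$. Changing the mass shifts $\epsilon^2$ and $\eta$ by $O(x^2)$. The
change of $\psi$ then obeys the bounds used for Eq.~(\ref{pair}), with an extra
factor $Cx^2$. The exponentials $e^{-\lambda ht}$, and hence $U$, change by at
most $Cx^2|\lambda|$. Equation (\ref{duh}) now gives
\begin{equation}
|F_{m_1}-F_{m_2}|\le Cx^2(1+|\lambda|).
\end{equation}
Using this for $x<\mu<1/x$ and Eq.~(\ref{bound}) elsewhere, we find
$J\le Cx^{1/4}$. This proves Eq.~(\ref{flavour}).

No property of the QGM appears in Eq.~(\ref{flavour}), whereas the exponent $A$
in Eq.~(\ref{li}) may depend on it. {\it If a heavy quark loses less than a
light one at some energies, it must lose more at others, and the two areas on a
$\ln E$ axis are equal.} An excess like that found in Ref.~\cite{AZ} is
therefore required by the dead cone deficit, which also fixes its integrated
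size. No suppression factor that stays below one can hold at all energies, and
an energy-independent $r_{12}$ can only equal one.

3) {\it The dead cone.} The energy-weighted rapidity integral behind
Eq.~(\ref{li}) has an exact counterpart at fixed gluon transverse momentum
${\bf k}$. Take the soft limit: $x=0$ in $V_t$, $\eta=0$ and $\mu=\omega$, while
$\epsilon^2=x^2m^2+m_g^2>0$ is kept. Let ${\bf Q}_t$ be the total kick that a
gluon receives after time $t$. Let
${\cal B}_tf({\bf k})=\overline{f({\bf k}-{\bf Q}_t)}$ be the average over it,
so that $\partial_t{\cal B}_t={\cal B}_tV_t$ and ${\cal B}_L=1$. The induced
spectrum \cite{ASW,AAD} is
\begin{equation}
\frac{x\,dI}{dx\,d^2k}=-\frac{2\alpha_sC_F}{\pi^2}{\rm Re}
\Big[\lambda\!\int_0^L\!\!dt\,{\cal B}_t(\Gamma\cdot\phi_t)+\psi\cdot\phi_L\Big].
\label{diff}
\end{equation}
The two terms are emission inside the QGM and its interference with emission
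outside. We claim that, at fixed $x$ and ${\bf k}$ and with $\omega=xE$,
\begin{align}
\int_0^\infty\!d\omega\,\frac{x\,dI}{dx\,d^2k}
=\frac{\alpha_sC_F}{2\pi}&\int_0^L\!dt\,\Big[\frac{\epsilon^2}{k^2+\epsilon^2}
\nonumber\\
&-\overline{\frac{\epsilon^2}{({\bf k}-{\bf Q}_t)^2+\epsilon^2}}\,\Big].
\label{cone}
\end{align}

For the proof, subtract the purely imaginary quantity
$\lambda\int dt\,{\cal B}_t(\Gamma\cdot\psi)$ inside the bracket of
Eq.~(\ref{diff}). Equation (\ref{eom}) gives
$\lambda\Gamma\cdot(\psi-\phi_t)=\psi\cdot(\partial_t+V_t)\phi_t$. After an
integration by parts the bracket becomes $-\Psi$, where
\begin{equation}
\Psi=\int_0^L\!dt\,{\cal B}_t\big[\psi\cdot V_t\phi_t-V_t(\psi\cdot\phi_t)\big].
\end{equation}
As $\epsilon>0$, both $\psi$ and $\phi_t$ are bounded. So $\Psi$ is bounded and
analytic for ${\rm Im}\,\omega>0$, and continuous up to the real axis away from
zero. The inequality $|1-e^{-zh}-zh|\le2|zh|^{5/4}$ and Eq.~(\ref{multi}) give
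\begin{equation}
|\phi_t-\lambda t\Gamma|\le C|\lambda|^{5/4}(1+p)^{3/2}.
\end{equation}
By Eq.~(\ref{hyp}), $V_t$ and ${\cal B}_t$ are bounded with this weight. Since
$V_t\Gamma=0$, we get $\Psi=\lambda\Psi_1+O(|\lambda|^{5/4})$, with the real
coefficient
\begin{equation}
\Psi_1=-\!\int_0^L\!\!dt\,t\,{\cal B}_tV_t(\psi\cdot\Gamma)
=\!\int_0^L\!\!dt\,(1-{\cal B}_t)\frac{\epsilon^2}{h}.
\end{equation}
The large semicircle now contributes $-\pi\Psi_1/2$ to the contour integral.
Hence $\int_0^\infty d\omega\,{\rm Re}\,\Psi=\pi\Psi_1/4$, which is
Eq.~(\ref{cone}).

The sign of Eq.~(\ref{cone}) is easily read off. The azimuthal average of
$1/[({\bf k}-{\bf Q})^2+\epsilon^2]$ is
\begin{equation}
\big[(k^2+\epsilon^2)^2+2Q^2(\epsilon^2-k^2)+Q^4\big]^{-1/2}.
\end{equation}
For $k\le\epsilon$ and $Q\ne0$ this is less than $1/(k^2+\epsilon^2)$. So {\it
the integrated spectrum is strictly positive for all $k\le\epsilon$, in every
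nonempty medium.} This region contains the dead cone $k\le xm$. The boundary is
sharp, because at any $k>\epsilon$ sufficiently soft and rare kicks give a
negative result. However dense the QGM, Eq.~(\ref{cone}) never exceeds
$\alpha_sC_FL\epsilon^2/[2\pi(k^2+\epsilon^2)]$. Its integral over all
${\bf k}$ is zero, so the filling is exactly compensated at larger angles.

These results can be tested against independent calculations. If
$\hat q(t)=\int d^2q\,q^2W$ is integrable, Eqs.~(\ref{star}) and (\ref{main})
give
\begin{equation}
\int_0^\infty\!dE\,\frac{dI}{dx}
=\alpha_sP\,\frac{1-x+rx^2}{4x(1-x)}\int_0^L\!dt\,t\,\hat q(t).
\label{finite}
\end{equation}
For soft gluons in a uniform medium, this reproduces the loss
$\alpha_sC_F\hat qL^2/4$ found for massless partons in the harmonic
approximation \cite{BDMPS}.

A check to all orders is provided by Ref.~\cite{RC}. There the soft massless
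spectrum $x\,dI/dx$ is written as the average of
$(2\alpha_sC_F/\pi)\ln|\det(1+iT/\omega)|$ over Gaussian scattering centres. The
centre at time $t_j$ gives a mean square kick $4\tau_j$, and
$T_{jl}=2\tau_j\min(t_j,t_l)$. The eigenvalues of $T$ are nonnegative, so the
$\omega$ integral of the logarithm is $\frac\pi2{\rm tr}\,T=\pi\sum_j\tau_jt_j$.
Its average is $\frac\pi4\int dt\,t\hat q$, in agreement with
Eq.~(\ref{finite}). With masses or at finite $x$, the sum rules give
parameter-free tests of numerical solutions \cite{CHG,AAD,LMS}.

Comparison with experiment needs more care. The integrals extend to low
energies, where Eq.~(\ref{spec}) no longer describes QCD. For a long medium this
region is unimportant. Stretching the medium by $W\to W({\bf q},t/\ell)/\ell$
makes $F$ a function of $E/\ell$. At fixed $x$, the deficit and the excess
between two flavours then grow like $\ell$. Any fixed low-energy interval
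contributes only a bounded amount, because $F$ is bounded for $\epsilon>0$. Also,
Eq.~(\ref{cone}) concerns inclusive gluons integrated over energy. It does not
fix the sign in a selected range of jet energy, such as that of the CMS
measurement, which disfavours a filling of the charm dead cone \cite{CMS}.

In summary, masses and multiple scatterings redistribute the induced radiation
over jet energy without changing its integral. This is exact for one emission
from one parton, with a fixed coupling at the vertex, constant masses and no cut
on transverse momentum. It does not cover elastic loss or a nonperturbative
component of pionization. For overlapping emissions, and for jets with several
resolved partons, phases of both signs occur, and whether a similar sum rule
holds remains open.

\end{document}
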